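\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Per}{Per}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\zero{\mathbf 0}
\def\one{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{IntroTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of the Cartan pairs associated with interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 37E05, 37A20, 20E32}
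\keywords{interval map, Cartan subalgebra, topological full group, continuous orbit equivalence, tent map, $\beta$-transformation, shift equivalence}

\begin{abstract}
The C*-algebra $O_\tau$ of a transitive piecewise monotonic map $\tau$ has a natural Cartan subalgebra. For Markov maps the resulting pair is known to be determined by K-theory and a sign. We show that when the postcritical set is dense, every isomorphism of pairs comes from a piecewise monotone change of coordinates, and that this property characterizes density. For maps with dense postcritical set we then obtain three classification theorems. Continuous maps with infinite critical orbits are determined up to shift equivalence. In particular, almost every tent map is determined among tent maps by its Cartan pair, or by its topological full group, although its C*-algebra is $O_\infty$. Maps without critical relations are classified by their periodic itineraries, up to an automorphism of a free group. Finally, $\beta$-transformations are classified by the tail of an explicit sequence of integers.
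\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Deaconu and Shultz \cite{DS} attached C*-algebras $F_\tau\subset O_\tau$ to each piecewise monotonic map $\tau$ of $I=[0,1]$, in order to obtain invariants of $\tau$. When $\tau$ is transitive and not essentially injective, $O_\tau$ is classified by its K-theory, and so retains very little. It is the Cuntz algebra $O_\infty$ for every transitive tent map with infinite critical orbit, and for every $\beta$-transformation under which $1$ has an infinite orbit. A transitive unimodal map can be recovered from $K_0(F_\tau)$ together with the automorphism induced by $\tau$, but this invariant has the time evolution built into it.

The algebra $O_\tau$ carries another structure, which makes no reference to time: a Cartan subalgebra. For Markov maps this adds almost nothing. By a theorem of Matsumoto and Matui \cite{MM1}, the pair is then determined by $K_0(O_\tau)$, the class of the unit, and the sign of a determinant.

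Markov maps are exceptional, however, and our purpose is to find out what the pair remembers about a typical map. It turns out to remember the interval. For continuous maps it also remembers the time evolution, and in the unimodal case it remembers the map itself.

\subsection*{Construction}
Throughout the paper, $\tau$ and $\tau'$ are piecewise monotonic, transitive, and not essentially injective, in the sense of \cite{DS}. Doubling the points in the generalized orbits of the critical points turns $I$ into an ordered Cantor set $X$, and $\tau$ into a local homeomorphism $\sigma$ of $X$. Then $O_\tau$ is the C*-algebra of the groupoid
$$G_\tau=\{(x,k-l,y)\mid \sigma^kx=\sigma^ly\}.$$
We call $(O_\tau,C(X))$ the \emph{Cartan pair} of $\tau$. Two pairs are \emph{stably isomorphic} if they become isomorphic after tensoring with $(\K,c_0)$.

The \emph{topological full group} $\Gamma_\tau$ consists of the homeomorphisms of $X$ that are locally of the form $\sigma^{-k}\sigma^l$. For the full tent map it is Thompson's group $V$. The pair, the groupoid and the abstract group $\Gamma_\tau$ determine one another (Proposition \ref{dictionary}).

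The \emph{postcritical set} $P_\tau$ is the union of the forward orbits of the one-sided critical values. It is dense for Lebesgue almost every restricted tent map with slope in $(\sqrt2,2]$ \cite{BM}, and for almost every $\beta$-transformation \cite{Sch}.

\subsection*{Summary of results}
The basic result is a dichotomy.

\begin{IntroTheorem}[Thms. \ref{rigid}, \ref{flexible}]
If $P_\tau$ is dense, then every isomorphism from $G_\tau$ onto $G_{\tau'}$, or onto its restriction to a clopen set, is piecewise monotone on $X$. If $P_\tau$ is not dense, then $G_\tau$ has automorphisms that are monotone on no interval, and $\Out(\Gamma_\tau)$ contains every finite group.
\end{IntroTheorem}

Once the order has been recovered, the connectedness of $I$ severely restricts the possible changes of time. This leads to the classification theorems.

\begin{IntroTheorem}[Thm. \ref{multimodal}, Cor. \ref{out}]
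Let $\tau$ and $\tau'$ be continuous and mixing. Assume that $P_\tau$ is dense and that no turning point of $\tau$ is eventually periodic. The Cartan pairs are stably isomorphic iff there are continuous maps $f,g:I\to I$ and an integer $k\ge1$ with
$$f\tau=\tau'f,\qquad g\tau'=\tau g,\qquad gf=\tau^k,\qquad fg=\tau'^k .$$
In that case $\tau$ and $\tau'$ have the same entropy. The group $\Out(\Gamma_\tau)$ is finite.
\end{IntroTheorem}

\begin{IntroTheorem}[Thm. \ref{tent}]
Let $T_s$ and $T_t$ be restricted tent maps with $s,t\in(\sqrt2,2]$, and assume that $T_s$ has a dense critical orbit. If their Cartan pairs are stably isomorphic, or their full groups are isomorphic, then $s=t$.
\end{IntroTheorem}

For a map with $n$ branches, we regard the itinerary of a periodic orbit as a conjugacy class in the free group $\F_n$.

\begin{IntroTheorem}[Thm. \ref{free}]
Let $\tau$ and $\tau'$ have no critical relations (Definition \ref{norel}), and let $P_\tau$ be dense. The Cartan pairs are stably isomorphic iff the maps have the same number $n$ of branches and some automorphism of $\F_n$ carries the periodic itineraries of $\tau$ onto those of $\tau'$.
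\end{IntroTheorem}

The $\beta$-transformations behave differently. If the expansion of $1$ is not eventually periodic, we read from it a sequence $m_0\le m_1\le\cdots$ of partial digit sums (Definition \ref{sums}). This sequence plays the role that the continued fraction plays for irrational rotations.

\begin{IntroTheorem}[Thm. \ref{beta}, Cor. \ref{betadense}]
Suppose that $1$ has a dense orbit under the $\beta$-transformation, and let $\beta'>1$. The two Cartan pairs are isomorphic iff the expansion of $1$ in base $\beta'$ is not eventually periodic and the sequences $(m_k)$ and $(m'_k)$ have a common tail. The set of such $\beta'$ is countable and dense in $(1,\infty)$.
\end{IntroTheorem}

We do not classify the non-Markov maps whose postcritical set is nowhere dense. Nor do we determine the invariant for continuous maps that have both a dense critical orbit and an eventually periodic one, although Theorem \ref{rigid} applies to them.

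\subsection*{Other rigidity results for Cartan pairs}
The Cartan pair of a minimal homeomorphism of the Cantor set determines it up to flip conjugacy \cite{GPS,BT}, and this covers minimal interval exchanges. Li \cite{Li} studied rigidity of this kind for group actions. For non-invertible maps, the reconstruction theorems of \cite{CRST,BC} recover conjugacy or eventual conjugacy from the pair together with gauge actions. Without these actions they recover continuous orbit equivalence. For shifts of finite type, stable isomorphism of pairs is flow equivalence \cite{MM1,CEOR}, which does not preserve entropy. In Theorem \ref{multimodal} no gauge action is given; it is reconstructed in the proof.

Matsumoto and Matui \cite{MM2} introduced the full groups of $\beta$-expansions. They classified them when the expansion of $1$ is finite or eventually periodic, a countable set of cases in which one gets Higman--Thompson groups. Theorem \ref{beta} gives the classification for almost every $\beta$.

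Several of our tools are borrowed. Section \ref{Sflex} adapts the marker method for automorphisms of shifts, cf. \cite{BLR}. The description of points by subtrees of a free group in Section \ref{Sfree} follows \cite{EL,DE}. The block decomposition in Section \ref{Sbeta} is the classical one arising from Parry's work \cite{Par60}.

\section{Groupoids associated with piecewise monotonic maps}

We recall the setting of \cite[\S\S2--5]{DS}. Objects belonging to $\tau'$ will carry a prime.

Let $C=\{0=a_0<\cdots<a_n=1\}$ be the endpoints of the maximal intervals on which $\tau$ is continuous and strictly monotonic. At points of $C$ we give $\tau$ its one-sided limits as values. Let $I_1$ be the smallest set containing $C$ that is forward and backward invariant. It is countable. We call the points of $I_1\cap(0,1)$ \emph{cuts}.

The space $X$ is obtained by replacing each cut $z$ by two \emph{twins} $z^-<z^+$, and it has the order topology. We write $\pi:X\to I$ for the collapse map, $\zero$ and $\one$ for the endpoints of $X$, and $X_1=\pi^{-1}(I_1)$, $X_0=X\setminus X_1$. Every clopen set is a finite union of clopen order intervals. The \emph{length} of such an interval is that of its projection.

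The lift $\sigma$ of $\tau$ maps each $J_i=[a_{i-1}^+,a_i^-]$ monotonically onto a clopen interval. For a word $u=u_0\cdots u_{k-1}$, the \emph{cylinder} $[u]$ is $\bigcap_j\sigma^{-j}J_{u_j}$, and $u$ is \emph{admissible} if $[u]\neq\emptyset$. The postcritical set is
$$P=P_\tau=\{\pi\sigma^kx\mid k\ge1,\ \pi x\in C\}.$$

\begin{proposition}\label{basic}
\begin{enumerate}
\item $X$ is a Cantor set, and $X=\bigcup_{k\geq0}\sigma^kU$ for every non-empty open set $U$. The groupoid $G_\tau$ is minimal and essentially principal.
\item $\tau$ is conjugate to a piecewise linear map with slopes $\pm s$, where $s>1$.
\item $X$ has a partition into $p$ clopen sets, permuted cyclically by $\sigma$, on each of which $\sigma^p$ is topologically exact.
\item If $\tau$ is continuous and mixing, then $\tau$ and $\sigma$ are topologically exact.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[\S\S2, 4, 6, 10]{DS}. Part (2) is Parry's theorem \cite{Par66}.
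\end{proof}

We always use the coordinate provided by (2). A cylinder defined by $k$ symbols then has length at most $s^{-k}$, so points with the same itinerary have the same projection.

An arrow $(x,m,y)$ is the germ at $y$ of a map that sends $y$ to $x$ and is affine, with slope $\pm s^{-m}$, in the coordinate $\pi$. The \emph{gauge cocycle} is $\kappa(x,m,y)=m$. The isotropy group at $x$ is infinite cyclic if $x$ is eventually periodic, and trivial otherwise. Of its two generators, the one with $\kappa>0$ is attracting and the other is repelling, so isomorphisms of groupoids cannot interchange them.

\begin{lemma}\label{orbits}
\begin{enumerate}
\item If $x\in X_1$, then $\pi\sigma^kx\in P$ for all large $k$.
\item Each of $\zero$, $\one$ has the form $\sigma^ka_i^\pm$ with $0<i<n$ and $k\ge1$.
\item If $u$ is admissible with $k\geq1$ symbols, then $\sigma^k[u]$ is a clopen interval whose endpoints lie over $P$.
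\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi y\in C\cup P$, then $\pi\sigma y\in P$. Hence the points of $I$ that eventually enter $C\cup P$ form a forward and backward invariant set containing $C$, which gives (1).

By Proposition \ref{basic}(1), each endpoint of $X$ lies on the forward orbit of a point that is not an endpoint. The last such point before an endpoint is reached must be some $a_i^\pm$. This gives (2). For (3), note that each endpoint of $[u]$ lies over $C$ after fewer than $k$ steps.
\end{proof}

\begin{definition}
A map from a clopen subset of $X$ to $X'$ is \emph{piecewise monotone} if its domain is a finite union of clopen intervals, each mapped strictly monotonically onto a clopen interval.
\end{definition}

Such maps are closed under composition, and under inversion when they are injective. They send $X_0$ into $X_0'$ and $X_1$ into $X_1'$. They send all but finitely many pairs of twins to pairs of twins.

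By a \emph{bisection} we mean a compact open bisection, which we identify with the partial homeomorphism it defines. Every bisection of $G_\tau$ is piecewise monotone.

\begin{lemma}\label{compress}
For every non-empty clopen set $U\subset X$ there is a bisection with domain $X$ and range in $U$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_p$ be the sets in Proposition \ref{basic}(3). Choose disjoint non-empty clopen sets $U_1,\dots,U_p\subset U$, all inside the same $Y_j$. There are integers $k_i$ with $\sigma^{k_i}U_i=Y_i$. Take the union of continuous sections $Y_i\to U_i$ of the maps $\sigma^{k_i}$.
\end{proof}

\begin{definition}
A \emph{corner embedding} is an isomorphism $\Theta:G_\tau\to G_{\tau'}|_V$ of topological groupoids, where $V\subset X'$ is clopen. Its \emph{unit map} is the restriction $h:X\to V$.
\end{definition}

\begin{proposition}\label{dictionary}
\begin{enumerate}
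\item The Cartan pairs of $\tau$ and $\tau'$ are isomorphic iff $G_\tau\cong G_{\tau'}$ iff $\Gamma_\tau\cong\Gamma_{\tau'}$. Moreover $\Out(\Gamma_\tau)\cong\Aut(G_\tau)/\Gamma_\tau$.
\item The pairs are stably isomorphic iff $G_\tau|_U\cong G_{\tau'}|_{U'}$ for some non-empty clopen sets $U$, $U'$, iff there is a corner embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
An essentially principal \'etale groupoid is determined by its Cartan pair \cite{Ren}. For minimal such groupoids on Cantor sets, every isomorphism of full groups is induced by a unique isomorphism of groupoids \cite[\S3]{Mat}. This gives (1).

Two such groupoids are stably isomorphic iff they have isomorphic restrictions to non-empty clopen sets \cite[Thm. 3.2]{CRS}. Together with \cite{Ren} and Lemma \ref{compress}, this gives (2).
\end{proof}

\section{Recovering the interval}

Twins are adjacent in the order of $X$, so they have no evident meaning in terms of $G_\tau$. We will recognize them by pulling them back. Two nearby points have the same inverse branches unless a postcritical point lies between them.

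\begin{lemma}\label{twins}
Let $f$ be a homeomorphism from a clopen set $V\subset X'$ onto a clopen subset of $X$. If $f$ sends all but finitely many pairs of twins in $V$ to pairs of twins, then $f$ is piecewise monotone.
\end{lemma}

\begin{proof}
After dividing $V$ at the exceptional pairs, we may assume that $V$ is a clopen interval and that there are no exceptions. Then $\pi f=\bar f\pi'$ for a continuous function $\bar f$ on the interval $\pi'V$. This function takes each value at most twice, and each value outside the countable set $I_1$ at most once. A non-injective continuous function with finite fibers takes a whole interval of values at least twice. Hence $\bar f$ is strictly monotone, say increasing.

A clopen set is determined by its points in $X_0$, so $f(V)$ is the clopen interval over $\bar f(\pi'V)$. The map $f$ preserves the order of points with different projections. The lower member of a pair of twins in $V$ is a limit of points with smaller projection. The same is then true of its image, which is therefore a lower twin. Thus $f$ is increasing.
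\end{proof}

\begin{theorem}\label{rigid}
If $P_\tau$ is dense, then the unit map of every corner embedding $G_\tau\to G_{\tau'}|_V$ is piecewise monotone.
\end{theorem}

\begin{proof}
Let $h$ be the unit map, and let $\A$ be the set of pairs $\{h^{-1}z^-,h^{-1}z^+\}$, where $\{z^-,z^+\}$ runs over the pairs of twins contained in $V$. By Lemma \ref{twins}, it suffices to show that all but finitely many members of $\A$ are pairs of twins.

Let $\psi_i:\sigma J_i\to J_i$ be the inverse branches of $\sigma$. The family $\A$ has two properties.
\begin{enumerate}
\item[(a)] A clopen partition of $X$ separates only finitely many members of $\A$. Indeed, a clopen subset of $X'$ separates only finitely many pairs of twins.
\item[(b)] The map $\psi_i$ sends all but finitely many of the members of $\A$ in its domain to members of $\A$. Indeed, $h\psi_ih^{-1}$ is a bisection of $G_{\tau'}$, and so is piecewise monotone.
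\end{enumerate}

Divide $X$ into clopen intervals, called cells, at the points $\pi\sigma u$ with $\pi u\in C$. Each $\sigma J_i$ is a union of cells. Call a member of $\A$ \emph{exceptional} if it is not contained in one cell, or if it is one of the exceptions in (b). There are finitely many of these.

Define the \emph{width} of a pair $\{x,y\}$ to be $|\pi x-\pi y|$. Choose $\lambda>0$ smaller than every non-zero width of an exceptional pair. We claim that no member of $\A$ has width in $(0,\lambda)$.

Suppose that some member does. Since $P$ is dense, there are $m\ge1$ and $u\in\pi^{-1}(C)$ such that $\pi\sigma^mu$ lies strictly between $\pi x$ and $\pi y$ for some $\{x,y\}\in\A$ of width in $(0,\lambda)$. Choose these data with $m$ as small as possible.

The pair $\{x,y\}$ is not exceptional, so it lies in one cell. Therefore $m\ge2$, and that cell contains $\sigma^mu$. If $\sigma^{m-1}u\in J_i$, the cell is contained in $\sigma J_i$. It follows that $\{\psi_ix,\psi_iy\}$ belongs to $\A$. Its width is that of $\{x,y\}$ divided by $s$, and $\pi\sigma^{m-1}u$ lies strictly between its projections. This contradicts the choice of $m$, and proves the claim.

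Applying (a) to a partition into intervals of length less than $\lambda$, we see that only finitely many members of $\A$ have width at least $\lambda$. All the others have width zero, and so are pairs of twins.
\end{proof}

\section{Maps whose postcritical set is not dense}\label{Sflex}

We now show that the hypothesis of Theorem \ref{rigid} is necessary.

\begin{theorem}\label{flexible}
If $P_\tau$ is not dense, then $\Aut(G_\tau)$ contains a copy of the group of finitely supported permutations of an infinite set, whose non-trivial elements are monotone on no clopen interval. In particular, $\Out(\Gamma_\tau)$ contains every finite group.
\end{theorem}

\begin{proof}
Choose a cylinder $W=[w]$ whose projection misses $P$. By Lemma \ref{orbits}(3), whenever $uw$ is admissible there is a monotone inverse branch $\psi_u:W\to[uw]$ defined on all of $W$. By Lemma \ref{orbits}(1), the twins over a given cut lie in $[uw]$ for only finitely many $u$. Hence the diameter of $[uw]$, in a metric on $X$, tends to $0$ as the length $|u|$ of the word tends to infinity.

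Call a non-empty word $u$ a \emph{passage} if $[uw]$ is non-empty and its points first visit $W$, among positive times, at time $|u|$. The sets $[uw]$, for $u$ a passage, are disjoint. Their complement $E$ consists of the points that visit $W$ at no positive time. Call a passage a \emph{return} if $[uw]\subset W$. Otherwise $[uw]$ is disjoint from $W$.

There are infinitely many returns. If not, the union of their cylinders would be closed and dense in $W$, so every point of $W$ would return infinitely often. Proposition \ref{basic}(1) would then give $E=\emptyset$, whereas $\zero\in E$.

Let $\theta$ be a finitely supported permutation of the returns, extended by the identity to the other passages. We claim that there is a unique map $h=h_\theta:X\to X$ such that $h(W)\subset W$ and
\begin{equation}\label{recursion}
h=\id\ \text{ on }E,\qquad h\psi_u=\psi_{\theta u}h\ \text{ on }W\text{ for each passage }u.
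\end{equation}
Given a map $f$ with $f(W)\subset W$, let $f^*$ be the identity on $E$ and $\psi_{\theta u}f\psi_u^{-1}$ on $[uw]$. Then $f^*(W)\subset W$. If $f$ is continuous then so is $f^*$, because the diameters tend to $0$ and $\theta$ has finite support. After $k\geq1$ applications of this operation to any two maps, their values at each point either agree or lie in a common set $[vw]$ with $|v|\ge k$. The operation therefore has a unique fixed point, and this is a uniform limit of continuous maps. Uniqueness gives $h_\theta h_{\theta'}=h_{\theta\theta'}$, so $h$ is a homeomorphism.

Let $u^\flat$ denote $u$ without its first letter. For a passage $u$, the word $u^\flat$ is empty or is a passage that is not a return. By \eqref{recursion} we have $h\sigma=\psi_{u^\flat}\psi_{\theta u}^{-1}h$ on $[uw]$. This says that $h\sigma=\sigma h$ there if $\theta u=u$, and the same equation holds on $E$. Thus $h\sigma h^{-1}$ is given locally by bisections, and so is $h^{-1}\sigma h$. Since $G_\tau$ is the groupoid of germs generated by $\sigma$, the map $h$ defines an automorphism.

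Suppose that $\theta\ne\id$. Then $h|_W$ permutes finitely many disjoint intervals non-trivially, so it is not increasing. It leaves infinitely many others invariant, so it is not decreasing. By transitivity, every clopen interval contains some $[vw]$. On that set $h=\psi_{v'}h\psi_v^{-1}$ for some word $v'$, so $h$ is not monotone there. Finally, elements of $\Gamma_\tau$ are piecewise monotone, so the group of all $h_\theta$ injects into $\Out(\Gamma_\tau)$.
\end{proof}

\section{Cocycles}

A \emph{cocycle} is a continuous homomorphism $\varphi$ from $G_\tau$ to a discrete group $H$. Two cocycles are \emph{cohomologous}, written $\varphi\sim\tilde\varphi$, if
$$\tilde\varphi(x,m,y)=b(x)\,\varphi(x,m,y)\,b(y)^{-1}$$
for some continuous $b:X\to H$. We put $\varphi_k(x)=\varphi(x,k,\sigma^kx)$, so that $\varphi_{k+1}(x)=\varphi_k(x)\varphi_1(\sigma^kx)$. Every continuous function $\varphi_1$ arises from a unique cocycle.

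Since $X$ is a Cantor set, cocycles are plentiful. Those that are compatible with the interval are much scarcer.

\begin{definition}
A cocycle $\varphi$ \emph{descends} if there is a finite set $B\subset I_1$ such that $\varphi(x,m,y)$ depends only on $\pi x$ and $\pi y$ whenever these lie in $I_1\setminus B$.
\end{definition}

\begin{definition}
A cut $y$ is a \emph{regular preimage} of order $k\ge0$ of a cut $z$ if none of $y,\tau y,\dots,\tau^{k-1}y$ is in $C$ and $\tau^ky=z$. We then label the twins over $y$ as $y_+$ and $y_-$, so that $\sigma^ky_\pm=z^\pm$. We say that $\tau$ satisfies \emph{Condition R} if every cut has infinitely many regular preimages.
\end{definition}

\begin{lemma}\label{condR}
A continuous mixing map satisfies Condition R.
\end{lemma}

\begin{proof}
Let $z$ be a cut and $U\subset(0,1)$ an open interval. By exactness, $\tau^kU=I$ for some $k$, so $\tau^k-z$ changes sign at some $y\in U$. If one of $y,\dots,\tau^{k-1}y$ were in $C$, the first such point would be a turning point, and $\tau^k$ would have a local extremum at $y$. So $y$ is a regular preimage. As $U$ was arbitrary, there are infinitely many.
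\end{proof}

\begin{proposition}\label{straighten}
Assume Condition R, and let $\varphi$ be a cocycle that descends. Then $\varphi\sim\tilde\varphi$ for a cocycle such that $\tilde\varphi_1$ is constant on each $J_i$. If $\tau$ is continuous, $\tilde\varphi_1$ is constant on $X$.
\end{proposition}

\begin{proof}
For a cut $z$, choose a regular preimage $y\notin B$, of order $k$, and put
$$j(z)=\varphi_k(y_-)^{-1}\varphi_k(y_+).$$
If $\hat y\notin B$ is another regular preimage, of order $l$, then $\varphi$ takes the same value on the two arrows $(y_\pm,k-l,\hat y_\pm)$. That is,
$$\varphi_k(y_-)\varphi_l(\hat y_-)^{-1}=\varphi_k(y_+)\varphi_l(\hat y_+)^{-1}.$$
This shows that $j(z)$ does not depend on the choice of $y$. Taking $k=0$, we get $j(z)=1$ for $z\notin B$.

Since $X$ is linearly ordered and $B$ is finite, there is a step function $b:X\to H$ with $b(z^+)=b(z^-)j(z)$ for every cut $z$. Use it to define $\tilde\varphi$. As $b(y_+)=b(y_-)$ for $y\notin B$, we obtain
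\begin{equation}\label{nojump}
\tilde\varphi_k(y_+)=\tilde\varphi_k(y_-)
\end{equation}
whenever $y\notin B$ is a regular preimage of order $k$ of some cut.

Fix a cut $z$, and a regular preimage $y\notin B$ of order $k$. If $z\notin C$, then $y$ is also a regular preimage of $\tau z$, of order $k+1$. Comparing \eqref{nojump} for $k$ and $k+1$ gives $\tilde\varphi_1(z^+)=\tilde\varphi_1(z^-)$. So the step function $\tilde\varphi_1$ has no jump inside any $J_i$.

Suppose that $\tau$ is continuous and $z\in C$. Then $z$ is a turning point, so $\sigma z^+=\sigma z^-$ and $(y_+,0,y_-)$ is an arrow. Its ends have the same projections as those of the unit at $y_+$. Hence $\varphi$ is trivial on it, and so is $\tilde\varphi$. This says that $\tilde\varphi_{k+1}(y_+)=\tilde\varphi_{k+1}(y_-)$, and again $\tilde\varphi_1$ has no jump at $z$.
\end{proof}

\section{Multimodal maps}

In this section $\tau$ and $\tau'$ are continuous and mixing. Thus $\pi\sigma=\tau\pi$ on all of $X$. By Lemma \ref{orbits}(2), $I_1$ is the union of the generalized orbits of the turning points.

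Following Williams \cite{Wil}, we call $\tau$ and $\tau'$ \emph{shift equivalent} if there are continuous maps $\bar f,\bar g:I\to I$ and an integer $k\ge1$ such that
\begin{equation}\label{SE}
\bar f\tau=\tau'\bar f,\qquad \bar g\tau'=\tau\bar g,\qquad \bar g\bar f=\tau^k,\qquad \bar f\bar g=\tau'^k.
\end{equation}
Each map is then a factor of the other, so they have the same entropy.

\begin{lemma}\label{descend}
If $f:X\to X'$ is piecewise monotone and $f\sigma=\sigma'f$, then $\pi'f=\bar f\pi$ for a continuous map $\bar f$ with $\bar f\tau=\tau'\bar f$.
\end{lemma}

\begin{proof}
Let $z$ be a cut. By Lemma \ref{condR} it has a regular preimage $y$, of some order $k$, whose twins are sent by $f$ to twins. Then $\pi'f(z^\pm)=\tau'^k\pi'f(y_\pm)$ does not depend on the sign. So $\pi'f$ factors through the quotient map $\pi$.
\end{proof}

\begin{proposition}\label{gauge}
Assume that $P_\tau$ is dense and that no turning point of $\tau$ is eventually periodic. Then $\kappa'\Theta\sim\kappa$ for every corner embedding $\Theta:G_\tau\to G_{\tau'}|_V$.
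\end{proposition}

\begin{proof}
The unit map $h$ is piecewise monotone by Theorem \ref{rigid}. Let $B$ be the finite set of cuts whose twins are not sent to twins.

If $y\in X_1$, then $y$ has trivial isotropy, and so does $hy$. Thus $\pi'hy$ has an infinite orbit under $\tau'$. If $\Theta(x,m,y)=(hx,m',hy)$, then
$$\tau'^{\,l+m'}(\pi'hx)=\tau'^{\,l}(\pi'hy)$$
for all large $l$. Since the orbit is infinite, $m'$ is determined by $\pi'hx$ and $\pi'hy$. Outside $B$ these are determined by $\pi x$ and $\pi y$. Therefore $\kappa'\Theta$ descends, and Proposition \ref{straighten} gives $\kappa'\Theta\sim e\kappa$ for some $e\in\Z$.

Let $b$ implement this relation. Choose a non-empty clopen set $V_0\subset V$ on which $bh^{-1}$ is constant. Then $\kappa'$ takes values in $e\Z$ on $G_{\tau'}|_{V_0}$. By exactness, $\sigma'^NV_0=\sigma'^{N+1}V_0=X'$ for large $N$, so $\kappa'$ takes the value $1$ there. Hence $e=\pm1$.

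The map $\tau$ has a fixed point, which is not in $I_1$. It gives a fixed point $x$ of $\sigma$. The arrow $(x,1,x)$ is attracting, so its image $(hx,e,hx)$ is attracting as well. Hence $e=1$.
\end{proof}

\begin{theorem}\label{multimodal}
Let $\tau$ and $\tau'$ be continuous and mixing. Assume that $P_\tau$ is dense and that no turning point of $\tau$ is eventually periodic. Then the Cartan pairs of $\tau$ and $\tau'$ are stably isomorphic iff $\tau$ and $\tau'$ are shift equivalent.
\end{theorem}

\begin{proof}
Let $\Theta$ be a corner embedding with unit map $h$. By Proposition \ref{gauge}, there is a continuous $b:X\to\Z$ with
\begin{equation}\label{theta}
\Theta(x,m,y)=(hx,\ m-b(x)+b(y),\ hy).
\end{equation}
Apply this to the compact set of arrows $(x,1,\sigma x)$. For $N$ large and all $x$, we get $\sigma'^{N+1-b(x)}hx=\sigma'^{N-b(\sigma x)}h\sigma x$. Thus the piecewise monotone map
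\begin{equation}\label{deff}
f(x)=\sigma'^{N-b(x)}h(x)
\end{equation}
satisfies $f\sigma=\sigma'f$. Its range is open and forward invariant, so $f$ is surjective.

The arrows $(hx,b(y)-b(x),hy)$ with $fx=fy$ form a compact subset of $G_{\tau'}|_V$. By \eqref{theta}, their preimages under $\Theta$ are the arrows $(x,0,y)$. Compactness gives a single $k\ge1$ such that $fx=fy$ implies $\sigma^kx=\sigma^ky$.

We can therefore define $g:X'\to X$ by $gf=\sigma^k$. This map is piecewise monotone, since $f$ has piecewise monotone local sections. As $f$ is surjective, $g\sigma'=\sigma g$ and $fg=\sigma'^k$. Lemma \ref{descend}, applied to $f$ and to $g$, gives \eqref{SE}.

Conversely, assume \eqref{SE}. Then $\bar f$ and $\bar g$ are surjective, and are strictly monotonic on the intervals of monotonicity of $\tau^k$ and $\tau'^k$ respectively.

Let $c$ be a turning point of $\tau$, and choose $y$ at which $\bar g-c$ changes sign. Then $\tau'^{k+1}=\bar f\tau\bar g$ is not injective near $y$. So $y\in I_1'$, and $\bar fc=\tau'^ky\in I_1'$. It follows that $\bar f(I_1)\subset I_1'$, and by symmetry $\bar g(I_1')\subset I_1$. Since $\bar g\bar f=\tau^k$, we get $\bar f^{-1}(I_1')=I_1$, and likewise $\bar g^{-1}(I_1)=I_1'$.

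Hence $\bar f$ and $\bar g$ lift to piecewise monotone maps $f$ and $g$. These satisfy the analogue of \eqref{SE} on the dense sets $X_0$ and $X_0'$, and therefore everywhere. Let $U$ be a clopen interval on which $f$ is injective. The map $(x,m,y)\mapsto(fx,m,fy)$ is an isomorphism from $G_\tau|_U$ onto $G_{\tau'}|_{fU}$. Its inverse is defined and continuous because $\sigma'^ifx=\sigma'^jfy$ implies $\sigma^{i+k}x=\sigma^{j+k}y$. Now apply Proposition \ref{dictionary}.
\end{proof}

\begin{corollary}\label{out}
If $\tau$ is as in Theorem \ref{multimodal}, the order of $\Out(\Gamma_\tau)$ is at most the number of turning points.
\end{corollary}

\begin{proof}
The orbit closure of some turning point $c$ has interior, and so is all of $I$ by exactness. Let $h_1$, $h_2$ be automorphisms of $G_\tau$, and define $f_1$, $f_2$ by \eqref{deff}. The points $\bar f_1c$ and $\bar f_2c$ belong to $I_1$.

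Suppose that they lie in the same generalized orbit, say $\tau^i\bar f_1c=\tau^j\bar f_2c$. Then $\tau^i\bar f_1$ and $\tau^j\bar f_2$ agree on the orbit of $c$, and hence everywhere. So $\sigma^if_1=\sigma^jf_2$, and \eqref{deff} shows that $h_1h_2^{-1}\in\Gamma_\tau$. The order of $\Out(\Gamma_\tau)$ is thus at most the number of generalized orbits in $I_1$.
\end{proof}

\section{Unimodal maps}

For $\sqrt2<s\le2$, the \emph{restricted tent map} is $T_s(x)=1-s|x-c|$ on $[0,1]$, where $c=1-1/s$. It is topologically exact and has entropy $\ln s$. Every mixing unimodal map is conjugate to one of these. See \cite[\S\S10--12]{DS}.

\begin{theorem}\label{tent}
Let $s,t\in(\sqrt2,2]$, and assume that $T_s$ has a dense critical orbit. The following are equivalent.
\begin{enumerate}
\item $s=t$.
\item The Cartan pairs of $T_s$ and $T_t$ are isomorphic.
\item The Cartan pairs are stably isomorphic.
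\item The groups $\Gamma_{T_s}$ and $\Gamma_{T_t}$ are isomorphic.
\end{enumerate}
Moreover, every automorphism of $\Gamma_{T_s}$ is inner. The hypothesis holds for Lebesgue almost every $s$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Conditions (2) and (4) are equivalent by Proposition \ref{dictionary}. If (3) holds, the maps are shift equivalent by Theorem \ref{multimodal}, so $\ln s=\ln t$. The last two statements are Corollary \ref{out} and the main theorem of \cite{BM}.
\end{proof}

\begin{example}
For every $s$ as in Theorem \ref{tent}, $O_{T_s}\cong O_\infty$ \cite[\S12]{DS}. We thus have a family of Cartan subalgebras of $O_\infty$, indexed by almost every slope, from each of which the slope can be recovered. By Theorem \ref{flexible}, the group $\Out(\Gamma_{T_s})$ is trivial if the critical orbit is dense, and contains every finite group otherwise.
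\end{example}

\section{Maps without critical relations}\label{Sfree}

\begin{definition}\label{norel}
The map $\tau$ has \emph{no critical relations} if the points $\pi\sigma^ka_i^\pm$, for $0<i<n$ and $k\ge1$, are distinct from one another and from $a_1,\dots,a_{n-1}$.
\end{definition}

Such a map is discontinuous at each of $a_1,\dots,a_{n-1}$. Examples are the transitive maps $x\mapsto\beta x+\alpha\bmod1$ with two branches for which the orbits of $0$ and $1$ are infinite, disjoint, and miss the discontinuity.

Let $\F_n$ be the free group on $t_1,\dots,t_n$. The \emph{itinerary cocycle} $\omega:G_\tau\to\F_n$ is defined by $\omega_1=t_i$ on $J_i$. Let $\Per(\tau)\subset\F_n$ be the set of conjugates of the elements $\omega(x,p,x)$, where $x$ is $\sigma$-periodic with least period $p$.

\begin{lemma}\label{forest}
Assume that $\tau$ has no critical relations.
\begin{enumerate}
\item No point of $X_1$ is eventually periodic.
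\item $\tau$ satisfies Condition R.
\item For $x,y\in X_1$, the value $\omega(x,m,y)$ depends only on $\pi x$ and $\pi y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{orbits}(2), $P$ is the set of points listed in Definition \ref{norel}, and the $2n$ endpoints of the intervals $\sigma J_i$ have distinct projections. Part (1) now follows from Lemma \ref{orbits}(1).

The twins over a cut $z$ both lie in the range of $\sigma$. If no $\sigma J_i$ contained both, then $z$ would be an endpoint of two of these intervals. So every cut has a regular preimage of order $1$. Iterating gives regular preimages of all orders, which are distinct by (1). This proves (2).

For (3), form a directed graph with vertex set $I_1$. For $x\in X_1\cap J_i$, draw an edge labeled $t_i$ from $\pi x$ to $\pi\sigma x$, identifying the edges that come from the twins over a cut outside $C$. Only $a_1,\dots,a_{n-1}$ have two outgoing edges. An arrow $(x,m,y)$ gives a path from $\pi x$ to $\pi y$, and $\omega(x,m,y)$ is the product of the labels along it, with exponents $\pm1$. So it suffices to show that the graph is a forest.

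There is no directed cycle, by (1) and Definition \ref{norel}. Any other simple cycle is a union of maximal directed paths. Each of these starts at some $a_i$ and follows the orbit of $a_i^+$ or $a_i^-$. Two of them end at the same vertex, contrary to Definition \ref{norel}.
\end{proof}

The next fact is well known, cf. \cite{Hof}. We include a short proof.

\begin{lemma}\label{periodic}
The periodic points of $\sigma$ are dense in $X$.
\end{lemma}

\begin{proof}
Say that a clopen interval $U$ \emph{covers} a clopen interval $K$ if, for some $k\geq1$, $\sigma^k$ maps a subinterval of $U$ lying in one cylinder of $k$ symbols onto $K$. This relation is transitive.

Choose $N$ with $s^N>2$, and let $\delta$ be the least length of a cylinder of $N$ symbols. An interval shorter than $\delta$ meets at most two such cylinders, so it covers an interval that is longer by the factor $s^N/2$. Hence every clopen interval covers one of length at least $\delta$. It therefore covers a member of a fixed partition $K_1,\dots,K_r$ into intervals shorter than $\delta/2$.

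Choose $K_i$ that is covered by every $K_j$ it covers. Given a clopen interval $U$, transitivity shows that $K_i$ covers a subinterval of $U$. This covers some $K_j$, which covers $K_i$. The resulting inverse branch $K_i\to K_i$ is monotone, so its square has a fixed point. That point is periodic, and its orbit meets $U$.
\end{proof}

\begin{theorem}\label{free}
Let $\tau$ and $\tau'$ have no critical relations, and let $P_\tau$ be dense. The Cartan pairs are stably isomorphic iff there is an isomorphism $\alpha:\F_n\to\F_{n'}$ with $\alpha(\Per(\tau))=\Per(\tau')$. In particular, $n=n'$ in that case.
\end{theorem}

\begin{proof}
Let $\Theta:G_\tau\to G_{\tau'}|_V$ be a corner embedding. Choose a bisection $S$ from $X'$ into $V$, and put $\Psi=\Theta^{-1}\circ\Ad S$, a corner embedding in the opposite direction. Both unit maps are piecewise monotone by Theorem \ref{rigid}.

By Lemma \ref{forest}(3), the cocycles $\omega'\Theta$ and $\omega\Psi$ descend. Proposition \ref{straighten} gives homomorphisms $\alpha:\F_n\to\F_{n'}$ and $\alpha':\F_{n'}\to\F_n$ with
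$$\omega'\Theta\sim\alpha\omega,\qquad\omega\Psi\sim\alpha'\omega'.$$
Both $\Psi\Theta$ and $\Theta\Psi$ are conjugations by bisections, so $\alpha'\alpha\omega\sim\omega$ and $\alpha\alpha'\omega'\sim\omega'$.

Let $b$ implement the first of these relations. Given a cut $z$, choose a regular preimage $y$, of order $k$, at which $b$ has no jump. Since $\omega$ takes the same value on the two arrows $(y_\pm,k,z^\pm)$, we get $b(z^+)=b(z^-)$. So $b$ is constant, and $\alpha'\alpha$ is inner. Likewise $\alpha\alpha'$ is inner, and $\alpha$ is an isomorphism.

Now $\Per(\tau)$ is the set of conjugates of the values of $\omega$ on attracting generators of isotropy groups. The map $\Theta$ preserves these generators, and every orbit of $G_{\tau'}$ meets $V$. Hence $\alpha(\Per(\tau))=\Per(\tau')$.

For the converse we describe $G_\tau$ in terms of $\Per(\tau)$. For $x\in X$, let
$$\T_x=\{\omega(x,m,y)\mid(x,m,y)\in G_\tau\}.$$
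This is a subtree of the Cayley tree of $\F_n$. It contains $1$, and it has no leaves because $\sigma$ is surjective. Its elements are the words $uv^{-1}$, with $u$ and $v$ positive, such that $x\in[u]$ and $\sigma^{|u|}x\in\sigma^{|v|}[v]$. These are clopen conditions, so $x\mapsto\T_x$ is continuous.

This map is also injective. The tree determines the itinerary of $x$, which is its unique positive ray from $1$. Suppose that two distinct points have the same itinerary. Then they are twins, and after some iterates they become the twins over a point $\pi\sigma^ka_i^\pm$ with $k\ge1$. If $v$ is the word formed by the first $k$ symbols of the itinerary of $a_i^\pm$, the interval $\sigma^k[v]$ ends at that point, and so contains exactly one of them.

Taking sets of ends identifies the space of leafless subtrees with the space of closed subsets of $\partial\F_n$ having at least two points. We have $\T_x=\omega(x,m,y)\T_y$, and $\omega$ is trivial only on units. It follows that
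$$\widetilde X=\{\gamma\T_x\mid\gamma\in\F_n,\ x\in X\}$$
is a closed minimal $\F_n$-invariant subset of this space. The trees in $\widetilde X$ that contain $1$ form a compact open copy of $X$, and $G_\tau$ is the restriction of $\F_n\ltimes\widetilde X$ to this copy.

Let $\Lambda$ be the set of pairs of ends $(\eta,\xi)$ of oriented lines that read a positive two-sided sequence, all of whose finite subwords are admissible. By Lemma \ref{periodic}, $\Lambda$ is the closure, among pairs of distinct ends, of the oriented axes of the elements of $\Per(\tau)$. Let $\xi_x$ be the end given by the itinerary of $x$. Points of $X_0$ are determined by their itineraries, so
\begin{equation}\label{ends}
\partial\T_x=\{\xi_x\}\cup\{\eta\mid(\eta,\xi_x)\in\Lambda\}\qquad(x\in X_0).
\end{equation}

Now suppose that $\alpha(\Per(\tau))=\Per(\tau')$. The isomorphism $\alpha$ extends to a homeomorphism of the boundaries, and $\alpha\Lambda=\Lambda'$. So for each $x\in X_0$, the end $\alpha\xi_x$ is a translate $\gamma\xi'_{x'}$ for some $x'\in X'$. As $X_0$ is uncountable and $X_1'$ is countable, we can choose $x$ so that $x'\in X_0'$. By \eqref{ends}, $\alpha(\partial\T_x)=\gamma\,\partial\T'_{x'}$.

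By minimality, $\alpha$ carries $\widetilde X$ onto $\widetilde X'$. Thus $G_\tau$ and $G_{\tau'}$ are restrictions of a single minimal groupoid to compact open sets. After a translation these sets meet, and Proposition \ref{dictionary}(2) applies.
\end{proof}

\section{$\beta$-transformations}\label{Sbeta}

Let $\beta>1$, and let $\tau$ be the map $x\mapsto\beta x\bmod1$, taken to be left continuous on $(0,1]$. It is topologically exact \cite[\S15]{DS}. We write $G_\beta$ and $\Gamma_\beta$ for its groupoid and full group. The set $P$ consists of $0$ and the orbit of $1$.

If this orbit is finite, every point of $X_1$ is eventually periodic. Otherwise we call $\beta$ \emph{non-sofic}. In that case the itinerary $d_1d_2\cdots$ of $1$ is its greedy expansion in base $\beta$, and is not eventually periodic.

Assume that $\beta$ is non-sofic. A \emph{block} is a word $d_1\cdots d_{i-1}e$ with $0\le e<d_i$. For each $j\ge0$ there is exactly one block $W_j$ with digit sum $j$. The cylinders of the blocks lie over consecutive intervals $[q_j,q_{j+1}]$, where $0=q_0<q_1<\cdots\to1$. Each is mapped onto $X$ by the corresponding power of $\sigma$. Let $S_j$ be the inverse branch. We regard it both as a bisection with domain $X$ and as the increasing affine map from $[0,1]$ onto $[q_j,q_{j+1}]$.

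For a finite sequence $u=(u_1,\dots,u_k)$, put $S_u=S_{u_1}\cdots S_{u_k}$ and $\Sigma u=u_1+\dots+u_k$. Every $z\in[0,1)$ has a unique \emph{address} $(v_1,v_2,\dots)$, defined by $z\in S_{v_1}\cdots S_{v_k}[0,1)$ for all $k$. Its digit sequence is $W_{v_1}W_{v_2}\cdots$. Addresses identify $[0,1)$ with the set of all sequences of non-negative integers, ordered lexicographically.

\begin{definition}\label{sums}
Write the expansion of $1$ as $d_1W_{v_1}W_{v_2}\cdots$, so that $v$ is the address of $\tau1$. For $k\ge0$, put
$$m_k=d_1+v_1+\dots+v_k,$$
the sum of the digits up to the end of the $k$-th block. Two such sequences have a \emph{common tail} if there are $k$ and $k'$ with $m_{k+i}=m'_{k'+i}$ for all $i\ge0$.
\end{definition}

Let $y_k$ be the point with address $(v_{k+1},v_{k+2},\dots)$. The cylinder of $d_1W_{v_1}\cdots W_{v_k}$ lies over $[q_{m_k},1]$. The corresponding power of $\sigma$ maps it increasingly onto $[\zero,y_k^-]$. Call this bisection $R_k$. Call a point of $I$ \emph{simple} if it is $0$ or has the form $S_u1$, where $u$ may be empty.

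\begin{lemma}\label{blocks}
\begin{enumerate}
\item If $l>k$ and $m_{l-1}\le j<m_l$, then
$$R_kS_j=S_{v_{k+1}}\cdots S_{v_{l-1}}S_{j-m_{l-1}}.$$
\item For each $k$, the groupoid $G_\beta$ is generated by $R_k$ and the maps $S_j$.
\item $I_1$ consists of the simple points, and the points whose address has a common tail with $v$. At a simple cut, the upper twin is eventually periodic and the lower one is not. At the other cuts, neither twin is.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i<v_l$, then $W_i$ is obtained from a prefix of $W_{v_l}$ by lowering the last digit. So $d_1W_{v_1}\cdots W_{v_{l-1}}W_{j-m_{l-1}}$ is a block. Its digit sum is $j$, so it is $W_j$. This proves (1).

For $j<d_1$ we have $\sigma S_j=\id$. For $j\ge d_1$, part (1) with $k=0$ expresses $\sigma S_j$ as some $S_u$. On the domain of $R_k$, which omits only finitely many of the block cylinders, $\sigma=S_{v_1}\cdots S_{v_k}R_k$. This proves (2).

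The same formulas show that $z$ and $\tau z$ are related by the maps $S_j$ and their inverses for every $z\in(0,1)$. The set $I_1\setminus\{0\}$ is the generalized orbit of $1$. It is therefore the union of the orbits of $1$ and $y_0$ under these maps, which is the first statement of (3). At a simple cut the upper twin is eventually mapped to $\zero$, and the lower one to $\one$. At the other cuts both twins eventually lie over the orbit of $1$.
\end{proof}

\begin{proposition}\label{betasuff}
If $\beta$ and $\beta'$ are non-sofic and $(m_k)$, $(m_k')$ have a common tail, then $G_\beta\cong G_{\beta'}$.
\end{proposition}

\begin{proof}
Let $\bar h$ be the increasing homeomorphism of $I$ that preserves addresses. The sequences $v$ and $v'$ have a common tail, so $\bar h(I_1)=I_1'$ by Lemma \ref{blocks}(3). Hence $\bar h$ lifts to an order isomorphism $h:X\to X'$, and $hS_j=S_j'h$.

Let $k$ and $k'$ be as in Definition \ref{sums}. The formula in Lemma \ref{blocks}(1) depends only on $m_k,m_{k+1},\dots$. So $hR_k=R'_{k'}h$ on each block cylinder in the domain of $R_k$, and also at $\one$ by continuity. Now use Lemma \ref{blocks}(2).
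\end{proof}

For the converse we use K-theory. By \cite[\S\S9, 15]{DS}, the group $K_0(O_\tau)$ is infinite cyclic. It is the quotient of $C(X,\Z)$ obtained by identifying the domain and range of each bisection.

For $z\in I_1$, let $w(z)$ be the class of the clopen interval over $[0,z]$, with $w(0)=0$. The bisections $S_j$ and $R_k$ show that $w(S_jz)=j\,w(1)+w(z)$ and $w(y_k)=(1-m_k)w(1)$. By Lemma \ref{blocks}(3), $w(1)$ generates the group, and we identify it with $1\in\Z$. Thus
\begin{equation}\label{weights}
w(S_uz)=\Sigma u+w(z),\qquad w(1)=1,\qquad w(y_k)=1-m_k.
\end{equation}
In particular, $w$ is positive and unbounded on the non-zero simple points.

\begin{theorem}\label{beta}
Assume that $1$ has a dense orbit under the $\beta$-transformation, and let $\beta'>1$. The following are equivalent.
\begin{enumerate}
\item The Cartan pairs of the two transformations are isomorphic.
\item The Cartan pairs are stably isomorphic.
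\item $\Gamma_\beta\cong\Gamma_{\beta'}$.
\item $\beta'$ is non-sofic, and $(m_k)$ and $(m'_k)$ have a common tail.
\end{enumerate}
Moreover, every automorphism of $\Gamma_\beta$ is inner. The hypothesis holds for Lebesgue almost every $\beta$.
\end{theorem}

\begin{proof}
The last statement is due to Schmeling \cite{Sch}. By Propositions \ref{dictionary} and \ref{betasuff}, it remains to prove that (2) implies (4), and the statement on automorphisms.

Let $h$ be the unit map of a corner embedding. It is piecewise monotone by Theorem \ref{rigid}. The point $h(\one)\in X_1'$ has trivial isotropy, so $\beta'$ is non-sofic.

Choose $u$ so that $S_uX$, together with the twins of its endpoints, lies in an interval on which $h$ is monotone. Since $h$ preserves isotropy, Lemma \ref{blocks}(3) shows that it is increasing there, and that it matches simple cuts with simple cuts. Replace $h$ by $hS_u$. It now induces an increasing homeomorphism $\bar h:[0,1]\to[p,p']$ that matches $I_1$ with $I_1'\cap[p,p']$, and simple points with simple points. In particular $p$ and $p'$ are simple.

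The map $h$ induces a homomorphism of the $K_0$-groups, which is multiplication by some integer $e$. Its range contains $1$, because $h(X)$ contains a set $S'_uX'$. So $e=\pm1$, and
$$w'(\bar hz)=w'(p)+e\,w(z)\qquad(z\in I_1).$$
As $w'\ge0$ on simple points, while $w$ is unbounded above on them, $e=1$.

Write $p'=S'_{u'}1$, and let $p_0=S'_{u'}0$. Both $p$ and $p_0$ are simple, are smaller than $p'$, and have weight $w'(p')-1$. Every simple point in $(p,p')$ has larger weight, and so does every simple point in $(p_0,p')$. Hence $p=p_0$. Replacing $h$ by $S'^{-1}_{u'}h$, we obtain an isomorphism $G_\beta\to G_{\beta'}$ for which $\bar h$ is an increasing homeomorphism of $I$ that preserves simple points and weights.

By \eqref{weights}, $q_j$ is the largest simple point in $[0,1)$ of weight at most $j$. Therefore $\bar hq_j=q'_j$ for all $j$. Each map $S_j'^{-1}\bar hS_j$ again preserves simple points and weights. By induction, $\bar h$ preserves addresses.

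The point $\bar hy_0$ lies in $I_1'$ and is not simple, so its address $v$ has a common tail with $v'$. That is, $\bar hy_k=y'_{k'}$ for some $k$ and $k'$. Comparing weights in \eqref{weights} gives $m_k=m'_{k'}$, and (4) follows.

Finally, suppose that $\beta'=\beta$ and that the original $h$ is an automorphism. The modified map preserves addresses, so it is the identity. Thus $h=S_{u'}S_u^{-1}$ on $S_uX$. The set of points near which $h$ agrees with a bisection is open and invariant. By minimality it is all of $X$, so $h\in\Gamma_\beta$.
\end{proof}

In contrast with Theorem \ref{tent}, the pair says nothing about the size of $\beta$.

\begin{corollary}\label{betadense}
If $\beta$ is as in Theorem \ref{beta}, the set of $\beta'$ with $\Gamma_{\beta'}\cong\Gamma_\beta$ is countable and dense in $(1,\infty)$.
\end{corollary}

\begin{proof}
Any $d_1\ge1$ and any sequence $v$ determine a digit sequence $d=d_1W_{v_1}W_{v_2}\cdots$ recursively. To write the $l$-th block, copy $d_1,d_2,\dots$ until the sum of the copied digits would exceed $v_l$, and at that point write the smaller digit that makes the sum equal to $v_l$. In particular $(m_k)$ determines $\beta$, so the set is countable.

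Suppose that $v$ is not eventually periodic. For $j\ge1$, the $j$-th shift of $d$ begins inside a block, after $i<j$ of its digits. It is therefore lexicographically smaller than the $i$-th shift. By induction, all proper shifts of $d$ are smaller than $d$. By Parry's criterion \cite{Par60}, $d$ is the expansion of $1$ in some base. That base is non-sofic, since otherwise there would be finitely many points $y_k$, and $v$ would be eventually periodic.

Now let $\beta_0$ be any non-sofic base; such bases are dense. Take the first $k$ terms of its sequence of digit sums, and continue with a tail of the sequence for $\beta$, starting late enough that the result is non-decreasing. The sequence $v$ for $\beta$ is not eventually periodic, so the preceding paragraph gives a base $\beta'$ satisfying condition (4) of Theorem \ref{beta}. The expansions of $1$ in bases $\beta'$ and $\beta_0$ share at least $k$ digits, so $\beta'\to\beta_0$ as $k\to\infty$.
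\end{proof}

\end{document}
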